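\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GF}{{\rm GF}}
\begin{document}

\title{Gauge factor of hopping resistors: sharp low temperature law
and loss of piezoresistive anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gauge factor in the variable range hopping regime has been estimated
by differentiating Mott's formula, a step that the known results on the
hopping network do not justify. Here we calculate it for the infinite
three-dimensional Miller-Abrahams network. We prove that the Joule heat
concentrates exponentially on the bonds at the percolation threshold. It
follows that $w=-d\ln\rho/d\ln T$ is asymptotic to $p(T_0/T)^p$, with
$p=1/4$, or $p=1/2$ for a parabolic gap, and with $T_0$ fixed by that
threshold. For uncorrelated sites the piezoresistivity is exactly
isotropic and is determined by $w$. In the Mott regime we prove the same,
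up to an additive error that vanishes with $T$, for grains with a hard
core, arbitrary short range order and local nonaffine displacements. If
strain only moves the grains, the transverse and longitudinal gauge
factors on a cantilever of Poisson ratio $\nu$ become
$\GF_T=(w-1)(1-2\nu)/(1-\nu)$ and $\GF_L=\GF_T+2$. These relations contain
no fitting parameter.
\end{abstract}

\maketitle

\section{introduction}

Thick film resistors (TFRs) conduct by tunneling between metallic grains
dispersed in a glass. At cryogenic temperatures their resistivity is often
fitted by $\rho\propto\exp(T_0/T)^p$, with $p=1/4$ or $1/2$. These are the
laws of variable range hopping (VRH) without and with a Coulomb
gap \cite{se}. Since a fit does not establish a mechanism, Grimaldi, Ryser
and Str\"assler \cite{grs} proposed as an independent test the gauge factor
$\GF=\delta R/\varepsilon R$, the relative change of resistance per unit
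strain. By differentiating the optimal hop formulas they obtained, in the
two regimes,
\begin{equation}
\label{old}
\GF=\frac{1-2\nu}{4}\Big(\frac{T_0}{T}\Big)^{1/4},\qquad
\GF=\lambda\,\frac{1-2\nu}{2}\Big(\frac{T_0}{T}\Big)^{1/2}.
\end{equation}
Here $\nu$ is the Poisson ratio and $\lambda$ measures the strain
sensitivity of the dielectric constant. They left open both a percolation
treatment and the effect of inhomogeneous strain.

Later work on TFRs concerned mostly temperature independent tunneling. It
showed that stiff grains amplify the local strain and with it the gauge
factor \cite{hetero}. It also showed that the longitudinal and transverse
responses differ, merging only near the percolation
threshold \cite{aniso}, where the response can diverge
logarithmically \cite{vionnet}. In that regime, therefore, GF depends
strongly on the microstructure.

The theory of VRH rests on the Miller-Abrahams network \cite{ma} and on
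critical path analysis \cite{ahl,se}. The strongest rigorous result of
which we are aware is that of Faggionato \cite{mottlaw}, completed with
Hartarsky \cite{fh}: for Poisson distributed sites
$\ln\rho=(T_0/T)^p[1+o(1)]$, with $T_0$ given by a percolation threshold.
This does not determine the gauge factor. Even a bounded ripple in
$\ln\rho$, periodic in $(T_0/T)^p$, would contribute to GF as much as
Eq.~(\ref{old}) itself. Moreover, the anisotropy of hopping conduction is
expected to reside in the prefactor \cite{se}, which this result does not
resolve.

Here we control the derivatives of the conductivity directly. We prove the
laws (\ref{old}) with the exact $T_0$ and find the whole piezoresistive
tensor. In the Mott regime we show that the microstructure drops out, not
only from the diverging term of GF but also from its constant term. The
next section states the results. Section \ref{heat} derives them from
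three estimates, which are proved in the appendices.

\section{Hopping network and main results}
\label{model}

Each grain is a site with position $x$ and energy $E_x$, measured from the
Fermi level. Every pair of sites is joined by the conductance
\begin{equation}
G_0\exp\Big(-\frac{2|x-y|}{\xi}-\frac{E_{xy}}{k_BT}\Big),\qquad
E_{xy}=\frac{|E_x|+|E_y|+|E_x-E_y|}{2},
\end{equation}
where $\xi$ is the localization length and $G_0$ is a constant. Note that
$\max(|E_x|,|E_y|)\le E_{xy}\le|E_x|+|E_y|$. The density of states is
$g|E|^\alpha$, with $\alpha=0$ in the Mott regime and $\alpha=2$ in the
single particle description of the Coulomb gap.

We consider two structures. In the \emph{uncorrelated} structure (U) the
sites form a Poisson process of intensity $g|E|^\alpha\,dx\,dE$. In the
\emph{correlated} structure (C) the positions form any stationary point
process with two properties: no two grains are closer than $d>0$, and
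regions farther apart than $b<\infty$ are independent. The energies in C
are independent of each other and of the positions. Their common
distribution is flat near $E=0$, so that $\alpha=0$. Clustered, segregated
and anisotropic microstructures are all allowed.

Under strain the sites move according to
\begin{equation}
x\to x+t\,(\hat\varepsilon x+v_x),
\end{equation}
where $\hat\varepsilon$ is the strain tensor and $t$ is a small parameter.
A dot denotes $d/dt$ at $t=0$. In U we set $v=0$. In C, $v$ is any bounded
stationary nonaffine displacement, independent of the energies, such that
the positions together with $v$ are still independent beyond the distance
$b$. We also allow $\xi$ and the site energies to be multiplied by factors
linear in $t$.

Let $\lambda_\alpha$ be the percolation threshold of the graph that joins
$x$ and $y$ when $|x-y|+E_{xy}\le1$, for Poisson sites of intensity
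$\lambda_\alpha|E|^\alpha$. We define
\begin{equation}
\label{T0}
k_BT_0=\Big(\frac{8\lambda_\alpha}{g\xi^3}\Big)^{1/(\alpha+1)},\qquad
p=\frac{\alpha+1}{\alpha+4},\qquad
\zeta=\Big(\frac{T_0}{T}\Big)^p .
\end{equation}
We measure lengths in units of $\zeta\xi/2$ and energies in units of
$\zeta k_BT$. The intensity of sites is then $\lambda_\alpha|E|^\alpha$,
and the conductances in units of $G_0$ are
\begin{equation}
c_{xy}=e^{-\zeta\psi_{xy}},\qquad \psi_{xy}=|x-y|+E_{xy}.
\end{equation}
We call $\psi$ the \emph{level} of a bond. A path is at level $s$ if all
its bonds have $\psi\le s$, so the critical level is $1$.

For a unit vector $a$, the conductivity tensor is given by
$a\cdot\hat\sigma a=(2G_0/\zeta\xi)\,\Sigma[c]$, where
\begin{equation}
\label{var}
\Sigma[c]=\inf_f\ \frac12\,\E\sum_{x\in[0,1]^3}\sum_y
c_{xy}\,[a\cdot(y-x)+f_y-f_x]^2 .
\end{equation}
Here $\E$ is the disorder average and $f$ runs over bounded stationary
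functions of the sites. This is the standard formula for the conductivity
of the infinite network \cite{homog}, and it is positive in
U \cite{mottlaw,fh}. Letting $f$ depend on auxiliary random data does not
lower the infimum, because averaging over these data reduces the
dissipation.

Our results involve the reduced activation energy \cite{zab}
$w=-d\ln\rho/d\ln T$. The first is that, in both structures, $w$ exists at
all sufficiently low temperatures and
\begin{equation}
\label{res1}
w=p\Big(\frac{T_0}{T}\Big)^p[1+o(1)]\qquad(T\to0).
\end{equation}
The second gives the response to strain:
\begin{equation}
\label{res2}
\frac{\dot{\sigma}_{ij}}{\sigma}=
-\Big(w\,\frac{\dot T_0}{T_0}+\frac{\dot\xi}{\xi}\Big)\delta_{ij}
+\begin{cases}0&\text{in U},\\
O(\zeta^{-1+\eta})&\text{in C, for every }\eta>0.\end{cases}
\end{equation}
In C, $\sigma$ and $w$ may be measured along any direction, since the
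difference is within the error term. That term is $O(T^{1/4-\eta})$,
whereas the main term grows as $T^{-1/4}$.

Suppose that $\alpha=0$ and that strain only moves the grains, so that
$\dot T_0/T_0={\rm tr}\,\hat\varepsilon$. The resistance of a film along
$x$ is $\rho L_x/L_yL_z$. On a cantilever
$\hat\varepsilon={\rm diag}[1,0,-\nu/(1-\nu)]$, and for currents along $x$
and $y$ we find
\begin{equation}
\label{GF}
\GF_L=\frac{(1-2\nu)w+1}{1-\nu},\qquad
\GF_T=\frac{1-2\nu}{1-\nu}\,(w-1),\qquad \GF_L-\GF_T=2 .
\end{equation}
These equalities are exact in U and hold up to $O(T^{1/4-\eta})$ in C. For
a free bar, $\GF=(1-2\nu)w+1+2\nu$, whose leading term is the first of
Eqs.~(\ref{old}). In the Coulomb gap $g\propto\kappa^3$, where $\kappa$ is
the dielectric constant. With
$\dot\kappa/\kappa=-\lambda\,{\rm tr}\,\hat\varepsilon$ as in
Ref.~\cite{grs}, $w$ is replaced by $\lambda w$, and the second of
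Eqs.~(\ref{old}) follows.

\section{Joule heat and response to strain}
\label{heat}

In U, Eq.~(\ref{res2}) is elementary. An affine image of a Poisson process
is a Poisson process. Hence the strained network is again of type U, it is
isotropic, and $\sigma=(2G_0/\zeta\xi)\Sigma(\zeta)$ with the new values of
$T_0$ and $\xi$. Differentiation gives Eq.~(\ref{res2}) at every
temperature at which $w$ exists. This is a scaling argument of the kind
used in Ref.~\cite{se} for anisotropic wave functions and in
Ref.~\cite{mottlaw} for the critical conductance. The real work lies in
Eq.~(\ref{res1}) and in structure C.

From now on $\zeta$ is large. We write $\mu$ and $C$ for positive
constants, independent of $\zeta$ and of the levels considered, which may
change from line to line. Let $\Sigma_s$ be the conductivity after removal
of all sites with $|E|>s$. Let $c^s$ equal $e^{\psi}c$ on the bonds with
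$\psi>s$ and $c$ elsewhere. Let $\tilde c$ equal $2c$ on the bonds with
$\psi<1-\Delta$ and $c$ elsewhere. For every fixed $\Delta\in(0,1)$ and all
$s\ge1+\Delta$, the appendices prove that
\begin{align}
\Sigma[c^s]&\le(1+e^{-\mu\zeta s})\,\Sigma_s&&\text{in U and C},\label{weak}\\
\Sigma[\tilde c]&\le(1+e^{-\mu\zeta})\,\Sigma[c]&&\text{in U},\label{strong}\\
|\ln(\Sigma^{\rm C}/\Sigma^{\rm U})|&\le C\zeta^{-2}
&&\text{at equal }\zeta\text{, for }\alpha=0.\label{comp}
\end{align}
The constants are uniform over the strained structures with $t$ small.

The infimum (\ref{var}) defines voltage drops $V_{xy}$, as a limit in the
energy norm. We denote by $\langle\cdots\rangle$ the average over bonds
weighted by the Joule heat $c_{xy}V_{xy}^2$. By Kirchhoff's law, for every
$f$ the quantity $\Sigma[c]$ equals the mean sum of the currents
$c_{xy}V_{xy}$ times $a\cdot(y-x)+f_y-f_x$. The Cauchy-Schwarz inequality
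then gives, for any other conductances $c'$,
\begin{equation}
\label{cs}
\Sigma[c']\ge\Sigma[c]\,/\,\langle c/c'\rangle .
\end{equation}
We take $c'=c^s$ and $c'=\tilde c$ and use $\Sigma_s\le\Sigma[c]$. This
yields the concentration of the heat on the critical bonds:
\begin{equation}
\label{conc}
\langle\mathbf 1_{\psi>s}\rangle\le2e^{-\mu\zeta s}\quad\text{in U and C},
\qquad
\langle\mathbf 1_{\psi<1-\Delta}\rangle\le2e^{-\mu\zeta}\quad\text{in U}.
\end{equation}

We now let $t$ describe a strain, a relative change of temperature, or
both. We keep the unstrained coordinates and units, and set
$q(t)=\Sigma[c(t)]$. Write $F=1+t\hat\varepsilon$ and
$a'=(F^{\sf T})^{-1}a$. The bounded field $v$ can be absorbed in $f$, so up
to a constant factor
\begin{equation}
\label{q}
q(t)=\det F\ \,a'\cdot\hat\sigma(t)\,a' .
\end{equation}
The hard core gives $|v_x-v_y|\le C|x-y|$. Hence $c_{xy}(t)$ is analytic in
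a fixed complex disc, where
\begin{equation}
\label{lip}
|\ln[c_{xy}(t)/c_{xy}]|\le C\zeta\psi_{xy}|t| .
\end{equation}

For $j\ge3$, let $q_j(t)$ be defined like $q(t)$ but with the bonds of
level $\psi>j$ frozen at $t=0$. For real $|t|\le\mu/\zeta$, freezing
changes these conductances by at most $e^{\pm\psi/2}$. We apply
Eq.~(\ref{weak}), with $s=2j/3$, to the network at parameter $t$, and this
bounds $q_j$ from above. Equations (\ref{cs}) and (\ref{conc}) bound it
from below. The result is
\begin{equation}
\label{frozen}
|\ln[q_j(t)/q(t)]|\le e^{-\mu\zeta j}.
\end{equation}
In $q_j$ the conductances change by bounded factors, so the unperturbed $V$
is an admissible trial field. Letting $j\to\infty$ and using
Eq.~(\ref{cs}) again, we obtain
$\langle c/c(t)\rangle^{-1}\le q(t)/q(0)\le\langle c(t)/c\rangle$.
By Eqs.~(\ref{conc}) and (\ref{lip}) both bounds can be differentiated at
$t=0$. Therefore $\dot q$ exists and
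\begin{equation}
\label{cohn}
\dot q/q=\langle\dot c/c\rangle ,
\end{equation}
which is the infinite volume form of Cohn's sensitivity
theorem \cite{cohn}. The same reasoning shows that in U
$d\ln\Sigma/d\zeta=-\langle\psi\rangle$, and hence
\begin{equation}
w=p\,(\zeta\langle\psi\rangle+1).
\end{equation}
Since $\Delta$ is arbitrary, Eq.~(\ref{conc}) gives
$\langle\psi\rangle\to1$. This proves Eq.~(\ref{res1}) in U.

It remains to treat C. We compare it with the structure U that has the same
$g$, $\xi$ and $T$ for every real $t$. For complex $|t|\le\mu/\zeta$, the
conductances in $q_3$ are $c(1+\omega)$ with $|\omega|\le1/4$. Let
$\iota=\sqrt c\,V$, and let $P$ be the orthogonal projector on the closure
of the fields $\sqrt{c_{xy}}(f_y-f_x)$. Solving the minimization gives
\begin{equation}
q_3(t)=\big(\iota,\,[1+\omega-\omega P(1+P\omega P)^{-1}P\omega]\,\iota\big).
\end{equation}
This expression is analytic in $t$ and satisfies
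$|q_3(t)/q_3(0)-1|\le1/3$. Thus
$\varphi(t)=\ln[q_3^{\rm C}(t)/q_3^{\rm U}(t)]$ is analytic and bounded in
the disc of radius $\mu/\zeta$. On the real diameter it is $O(\zeta^{-2})$,
by Eqs.~(\ref{comp}), (\ref{q}) and (\ref{frozen}).

We evaluate $\dot\varphi$ by a finite difference formula of order $k$ with
step $\tau/\zeta$, and bound the remainder by Cauchy's estimates. This
gives
\begin{equation}
|\dot\varphi|\le C_k\,\zeta\,(\zeta^{-2}/\tau+\tau^k).
\end{equation}
With $\tau=\zeta^{-2/(k+1)}$ and $k$ large, we find
$\dot\varphi=O(\zeta^{-1+\eta})$. By Eqs.~(\ref{conc}) and (\ref{cohn}),
$\dot q_3/q$ differs from $\dot q/q$ by an exponentially small amount. So
the logarithmic derivatives of $q^{\rm C}$ and $q^{\rm U}$ agree up to
$O(\zeta^{-1+\eta})$, for every $a$. A change of temperature gives
$w^{\rm C}=w^{\rm U}+O(\zeta^{-1+\eta})$, and hence Eq.~(\ref{res1}). A
strain gives Eq.~(\ref{res2}), by Eqs.~(\ref{comp}) and (\ref{q}) and
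polarization in $a$.

\section{discussion and conclusions}

We have shown that the hopping network obeys the laws (\ref{old}) at every
sufficiently low temperature, with $T_0$ given by Eq.~(\ref{T0}). We have
also found that the mechanisms which shape the gauge factor at room
temperature \cite{hetero,aniso} disappear deep in the Mott regime. The
reason is that only a fraction of order $\zeta^{-3}$ of the grains carries
current, so two active grains seldom lie within the correlation range $b$.

Equation (\ref{GF}) provides a test that needs no fit of $T_0$ or $p$. At
low temperature $\GF_L-\GF_T$ must tend to the geometrical value $2$,
although both gauge factors diverge. A plot of either of them against the
measured $w$ must approach a straight line of slope $(1-2\nu)/(1-\nu)$. A
strain dependence of $\xi$ changes the slope and intercept according to
Eq.~(\ref{res2}), but not the difference $2$. If $G_0\propto T^{-k}$, one
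should add $k$ to the measured $w$.

Some limitations should be kept in mind. The estimates are asymptotic. The
rate in Eq.~(\ref{res1}) is not determined, and the constants in C grow
with $b/\xi$. The Coulomb gap enters only through the density of states,
and we have treated it only for uncorrelated sites. Real elastic fields
also have long range tails. For an arbitrary bounded $v$, monotonicity of
Eq.~(\ref{var}) shows that GF changes by at most $4\sup|v|/\xi$. The
leading term then survives, but we have not shown that the constant term
does. The extension to interacting electrons remains open.

\appendix

\section{}
\label{appa}

This appendix establishes the connectivity property used in
Appendix~\ref{appb}. We rely on two facts about the level $1$ graph on
Poisson sites. Below the threshold intensity, the probability that a site
is connected to distance $r$ decays exponentially in $r$ \cite{fm}. Above
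it, a sufficiently thick slab almost surely contains an infinite
cluster \cite{fh}. By rescaling, passing to level $s$ is equivalent to
multiplying the intensity by $s^{\alpha+4}$.

We write $Q(y,r)$ for the cube of center $y$ and half-side $r$, and measure
large distances in the maximum norm. Set $s_0=1+\Delta/4$ and
$s_1=1+\Delta/2$, and fix $0<\delta\le\Delta/16$. A site is \emph{cold} if
$|E|\le\delta/4$. A \emph{bridge} is a chain of cold sites with steps
shorter than $\delta$. It joins any sites with $|E|\le s_0$ lying within
$\delta$ of its ends at level $s_0+2\delta$. We prove the following, in
both U and C.

\emph{Shell property. There are $D,\mu>0$ such that, for large $\zeta$, the
following holds for any cube $Q$ of half-side at least $D$ and any points
$x,x'$ on its surface. With probability at least $\mu$, two cold sites
within $\delta/2$ of $x$ and $x'$ are joined by a path at level
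$s_0+2\delta$ whose sites lie at distances between $\delta/8$ and $D-1$
from $Q$.}

Assign the sites independently to three classes, the first so abundant that
it is supercritical at level $s_0$. We begin with U and adapt the
sprinkling argument of Benjamini and Tassion \cite{bt}.

A cube of side $l$ meets a number of disjoint slabs proportional to $l$.
Independently in each slab, an infinite class 1 cluster at level $s_0$
meets the cube with a probability that tends to $1$ as $l\to\infty$. Take
$l=\gamma'\ln k$, with any fixed $\gamma'>0$. Then, with probability
tending to $1$ as $k\to\infty$, every cube of a grid of mesh $l$ in
$Q(z,5k)$ meets such a cluster.

Call \emph{groups} the class 1 components at level $s_0$ in $Q(z,7k)$ that
extend outside $Q(z,6k)$. With high probability there are at most $k^4$ of
them. Divide $Q(z,5k)\setminus Q(z,3k)$ into $\lceil5\log_2k\rceil$
concentric layers. Each layer contains at least $\mu k/\ln^2k$ disjoint
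shells of grid cubes. We go through the layers from the outside, merging
groups by class 2 bridges.

Suppose that at least two groups meet the cube enclosed by a layer. Each of
them crosses every shell of that layer, and every grid cube meets some
group. So in every shell each of them comes within $Cl$ of another group.
The gap is bridged inside the shell with probability at least
$e^{-Cl}\ge k^{-1/2}$, for $\gamma'$ small, independently for different
shells. Except with probability $k^4\exp(-\mu k^{1/2}/\ln^2k)$, each of
these groups therefore merges with another one. The number of groups
meeting the enclosed cube is then at most half the number that met the
previous cube. After all the layers, only one group meets $Q(z,3k)$.

Call $z$ \emph{good} if two conditions hold. First, a class 1 path at level
$s_0$ runs from $Q(z,k)$ out of $Q(z,10k)$. Second, all sites of $Q(z,3k)$
with such paths out of $Q(z,6k)$ are connected in $Q(z,7k)$ at level
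$s_0+2\delta$, using classes 1 and 2. This event depends only on
$Q(z,11k)$, and its probability is as close to $1$ as we wish for a large
fixed $k$. The paths belonging to good points at distance at most $k$ are
connected to each other.

The same is true in C for large $\zeta$. Indeed, the total variation
distance between a locally dependent point process and the Poisson process
with the same mean is bounded by a constant times the mean number of pairs
within the dependence range, summed over the two processes \cite{bb}. For
sites with $|E|\le2$ in a fixed window this number is $O(\zeta^{-3})$.

Place a grid of mesh between $k/2$ and $k$ on the cubic surface at distance
$12k$ from $Q$. Two grid points on one face are joined by good points
unless a contour of bad points separates them. A contour of length $j$
passes within $Cj$ grid steps of one of the two points, and goodness has a
finite range of dependence. The Peierls sum over contours is therefore
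small. Crossing at most three faces, we join the grid points nearest to $x$
and $x'$ with probability at least $1/2$.

Finally, we require a cold class 3 site in every cube of a grid of mesh
$\delta/10$, in fixed neighborhoods of $x$ and $x'$ within the shell. This
supplies the two end bridges. In U this event is independent of classes 1
and 2. In C it is independent of them given the positions and the classes.
Its conditional probability is bounded below when each small cube contains
at least $\mu\zeta^3$ grains of class 3, which happens with probability
tending to $1$. The shell property follows with $D=25k$.

\section{}
\label{appb}

Here we prove Eqs.~(\ref{weak}) and (\ref{strong}). The idea is to dominate
the weak bonds by a uniform background of leaks, and then to show that the
leaks can be switched off. The numbers $\gamma$ and $\delta$ below will be
chosen small in terms of $\Delta$. The constants $C$ that multiply them in
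exponents do not depend on them.

\emph{Lattice network.} Divide the region $|E|\le s$ of position and energy
space into cells of side $h\approx e^{-\gamma\zeta s}$, with a random
spatial origin. Every cell is a vertex. Any two occupied cells are joined
by a \emph{real} bond $e^{-\zeta\psi}$, evaluated at their centers, which
changes levels by at most $3h$. Any two adjacent cells, occupied or not,
are joined by a \emph{leak} of conductance $\theta$. If $\Phi(\theta)$ is
the resulting conductivity, then
\begin{equation}
\label{sand}
\Phi(0)\le e^{3\zeta h}\Sigma_s,\qquad
\Sigma[c^s]\le(1+C\zeta h)\Phi(\theta_0),\qquad
\theta_0=(s/h)^Ce^{-(\zeta-1)s}.
\end{equation}
For the first inequality, give each occupied cell the potential of one of
its sites.

For the second, take a lattice trial potential and give each site the
potential of its cell. A site with $|E|>s$ takes that of a fixed cell at
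the same position. Then average at fixed occupancy pattern. An occupied
cell contains on average at most $1+h$ sites, independently of the others,
and in C it contains exactly one. This accounts for the bonds with
$\psi\le s$. The remaining bonds contribute a mean conductance of at most
$Cs^C\exp[-(\zeta-1)\max(s,r-2h)]$ between vertices at spatial distance
$r$. Replace each of them by a lattice path, using that a squared sum of
$j$ terms is at most $j$ times the sum of squares. Summing over the paths
through a given leak gives $\theta_0$.

Now write $\theta=e^{-\zeta m}\le\theta_0$. For small $\gamma$ we have
$m\ge1+3\Delta/4$ and $s\le2m$. Discard the real bonds with $\psi>2m$. We
shall prove that in this truncated network
\begin{equation}
\label{leak}
\text{the leaks dissipate at most a fraction $e^{-\mu\zeta m}$ of the heat.}
\end{equation}
This suffices. By the same path argument, the discarded bonds are dominated
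by extra leaks $\theta$. Using the potential of the truncated network as a
trial function gives $\Phi(2\theta)\le(1+2\theta^\mu)\Phi(\theta)$. Also
$\Phi(\theta)\to\Phi(0)$ as $\theta\to0$, as is seen with a fixed bounded
trial function. Iteration gives
$\Phi(\theta_0)\le(1+C\theta_0^\mu)\Phi(0)$, and Eq.~(\ref{sand}) yields
Eq.~(\ref{weak}).

We prove (\ref{leak}) in a cube of side $L\to\infty$, outside which the
potential $u$ is fixed to $a\cdot x$. The mean heat divided by $L^3$ tends
to the conductivity. For the upper bound, cut off any trial $f$ at the
boundary. For the lower bound, use the minimizers in a randomly shifted
array of cubes, separated by corridors where $u=a\cdot x$. By the maximum
principle they give a bounded stationary trial function. Moreover, the
energy of the difference between a trial potential and the minimizer equals
the difference of their energies. Comparison with a nearly optimal $f$ then
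shows that the mean heat within any fixed distance of the boundary is
$o(L^3)$. We may thus consider interior regions only.

\emph{Regular cubes.} Let $N_r$ bound the number of vertices in a cube of
half-side $r$, and set
\begin{equation}
\ell=e^{\gamma\zeta m},\qquad M=e^{2\zeta\delta}N_{10\ell}^3,\qquad
R=100M\ell\zeta m .
\end{equation}
Then $N_{7R}\le\exp[C\zeta(\gamma m+\delta)]$. Paths at a given level use
real bonds only. The \emph{backbone} is the set of vertices from which a
path at level $s_1$ runs to distance $5\ell$. We call $Q(z,R)$
\emph{regular} if, for every integer point $y\in Q(z,4R)$:

(a) the backbone meets $Q(y,\ell)$;

(b) for each $s'=s_1+j\delta\le m+\delta$ with $j=0,1,\dots$, any two paths
at level $s'$ from $Q(y,2\ell)$ out of $Q(y,3\ell)$ have their starting
points connected at level $s'+\delta$ within $Q(y,4\ell)$.

Both conditions follow from the shell property. For (a), take the cubes
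centered at $y+(10\ell,0,0)$ with half-sides between $9.5\ell$ and
$10\ell$, spaced by $D$. Their shells are independent. Each gives a chance
$\mu$ of a path from $Q(y,\ell)$ to the opposite face.

For (b) we use an exploration as in Ref.~\cite{grimmett}. Fix the two
starting points and reveal the cubes $Q(y,2\ell+iD)$ in turn. As long as
both paths continue, each of the two revealed clusters contains a vertex
whose distance from the surface plus $|E|$ is at most $s'$. Apply the shell
property to the surface points nearest to these vertices. The shell is
independent of what has been revealed, because in C the dependence range is
$O(1/\zeta)$ in our units. The two clusters are thus joined at level
$s'+\delta$ with conditional probability at least $\mu$ at each step. A
union bound gives
\begin{equation}
\label{irr}
{\rm Prob}(\text{irregular})\le e^{C\zeta m}e^{-\mu\ell}.
\end{equation}

\emph{Heat in a regular cube.} Let $W(r)$ be the heat in the bonds inside
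$Q(z,r)$. Let $u_+$ and $u_-$ be the extreme potentials on the backbone in
$Q(z,3R)$. By (a) and (b), these backbone vertices are connected at level
$s_1+\delta$ in $Q(z,4R)$, so
\begin{equation}
\label{osc}
(u_+-u_-)^2\le N_{4R}\,e^{\zeta(s_1+\delta)}W(4R).
\end{equation}
We must also control the potential off the backbone.

Call a bond of conductance $c$ \emph{anchored} if each of its ends lies on
the backbone or is joined to it, within distance $5\ell$, by bonds of
conductance at least $e^{-2\zeta\delta}c$. By (a), every bond with
$c\le\theta$ is anchored through leaks. Furthermore, no path of unanchored
bonds in $Q(z,3R)$ has diameter $10\ell$ or more. To see this, consider the
weakest bond of such a path, of level $\psi<m$. From each of its ends a
path at level $\psi$ runs to distance $5\ell$. If $\psi\le s_1$, both ends
lie on the backbone. Otherwise (a) and (b) join them to it at level
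$\psi+2\delta$. In either case the bond is anchored, a contradiction.

Let $\phi=\max(u-u_+,0)$, which is subharmonic and vanishes on the backbone
in $Q(z,3R)$. Let $Y(r)$ be its energy in $Q(z,r)$. For $r+30\ell\le3R$,
let $S$ consist of the vertices of $Q(z,r+10\ell)$ and all those reached
from them by unanchored bonds. Then $S\subset Q(z,r+20\ell)$, and every
bond leaving $S$ is anchored. Multiplying
$\sum_yc_{xy}(\phi_x-\phi_y)\le0$ by $\phi_x$ and summing over $S$, we get
\begin{equation}
Y(r)\le\sum_{x\in S,\,y\notin S}c_{xy}\phi_x(\phi_y-\phi_x)
\le\frac14\sum_{x\in S,\,y\notin S}c_{xy}\phi_y^2
\le M\,[Y(r+30\ell)-Y(r)].
\end{equation}
In the last step we wrote $\phi_y$ as the sum of increments along the
anchoring path. This path has at most $N_{10\ell}$ bonds and lies in
$Q(z,r+30\ell)\setminus Q(z,r)$, and each of its bonds serves at most
$2N_{10\ell}^2$ terms.

We iterate this inequality, as in Widman's hole filling
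method \cite{widman}, and obtain
$Y(R)\le2^{-6\zeta m}W(3R)\le\theta W(3R)$. The same bound holds for
$\max(u_--u,0)$. Up to these two functions, $u$ takes its values between
$u_-$ and $u_+$. By Eq.~(\ref{osc}), the heat in the leaks of $Q(z,R)$ is
therefore at most
\begin{equation}
\label{reg}
C\theta N_{4R}^2\,e^{\zeta(s_1+\delta)}W(4R)\le e^{-\mu\zeta m}W(4R).
\end{equation}
The inequality holds for small $\gamma$ and $\delta$, because
$m-s_1\ge m\Delta/8$.

\emph{Heat in irregular cubes.} Irregular cubes are rare, but we must
exclude that they attract the heat. We use a local perturbation estimate of
the type introduced in Ref.~\cite{go}. Let $\mathcal L(u)$ be the heat in
the leaks of $Q(z,7R)$. The energy of all real bonds that can touch
$Q(z,6R)$ is at most $K\mathcal L$, with $K=N_{7R}^3/\theta$. Take two
occupancy patterns that agree outside $Q(z,6R)$, with energy forms
$\mathcal Q,\mathcal Q'$ and potentials $u,u'$. Kirchhoff's equations give
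\begin{equation}
\mathcal Q(u-u')=(\mathcal Q'-\mathcal Q)(u',u-u')
\le K\sqrt{\mathcal L(u')\,\mathcal Q(u-u')},
\end{equation}
so that $\mathcal L(u)\le2(1+K^2)\mathcal L(u')$.

We apply this in both directions to the actual pattern and to the pattern
with $Q(z,6R)$ emptied. The latter is independent of regularity, which
depends only on $Q(z,5R)$. Since $K\le e^{C\zeta m}$, Eq.~(\ref{irr}) gives
\begin{equation}
\label{rare}
\E[W(4R)\,\mathbf 1_{\rm irregular}]
\le CK^5\,{\rm Prob}(\text{irregular})\,\E\,\mathcal L(u)
\le\theta\,\E\,W(7R).
\end{equation}
Summing Eqs.~(\ref{reg}) and (\ref{rare}) over a covering of the sample by
cubes with bounded overlap proves (\ref{leak}).

\emph{Strong bonds.} In U, take $s=2$ and $\theta=\theta_0$. We add to the
definition of regularity that all clusters at level $1-\Delta/2$ meeting
$Q(z,4R)$ have diameter less than $\ell$. By the subcritical decay quoted
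in Appendix~\ref{appa}, Eqs.~(\ref{irr}) and (\ref{rare}) still hold.

Consider a bond of such a cluster, and the part of the cluster whose
potential is at least that of the higher end of the bond. Current can only
leave this part along cluster bonds. Hence the current in our bond is at
most the sum of the absolute currents in the bonds that touch the cluster
without belonging to it. These have conductances below
$e^{-\zeta(1-\Delta/2)}$. In a regular cube the squared current is thus at
most $CN_{4R}^2e^{-\zeta(1-\Delta/2)}W(4R)$.

The bonds of $Q(z,R)$ with $\psi\le1-\Delta+3h$ therefore dissipate at most
$CN_{4R}^4e^{-\zeta\Delta/3}W(4R)\le e^{-\mu\zeta}W(4R)$, for small
$\gamma$ and $\delta$. Doubling them raises $\Phi(\theta_0)$ by a factor of
at most $1+e^{-\mu\zeta}$. The argument for Eq.~(\ref{sand}) applies
equally to $\tilde c$, and Eq.~(\ref{strong}) follows.

\section{}
\label{appc}

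Here we prove the auxiliary estimate (\ref{comp}) by an interpolation in
the spirit of the Stein-Chen method \cite{bb}. We keep the sites with
$|E|\le s$, where $2\le s\le4$, in a cube $\Lambda$ of side $L$. Each site
$x$ receives the contact energy
\begin{equation}
A\int_{y\notin\Lambda}dy\;e^{-\zeta(|x-y|+|E_x|)}(u_x-a\cdot y)^2 ,
\end{equation}
as if the exterior were filled with sites of zero energy held at the
potential $a\cdot y$. Let $\mathcal G$ be the minimal total energy.

For $A$ large enough, depending on $\zeta$, we have
$\E\mathcal G/L^3\to\Sigma_s$ in both structures. The upper bound follows
by inserting any bounded $f$. For the lower bound, glue the minimizers as
in Appendix~\ref{appb}, with corridors of width $\sqrt L$. Bonds between
different cubes are then negligible. The bonds from a cube to the corridors
are dominated by the contact energy plus $O(L^2)$, on average in U and by
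the hard core in C.

Let $X_0$ and $X_1$ be independent samples of U and C, in either order. For
$0\le\tau\le1$, keep each site of $X_0$ with probability $1-\tau$ and each
site of $X_1$ with probability $\tau$, and set $s=2+2\tau$. Let
$F_i(x,E)\ge0$ be the mean increase of $\mathcal G$ due to a site $(x,E)$,
given that $X_i$ has a site there. With $\bar F=(1-\tau)F_0+\tau F_1$,
\begin{equation}
\label{russo}
\frac{d\,\E\mathcal G}{d\tau}=\lambda_0\int_\Lambda dx
\Big\{\int_{-s}^{s}(F_1-F_0)\,dE+2\bar F(x,s)+2\bar F(x,-s)\Big\}.
\end{equation}

Let $B$ be the ball around $x$ whose radius is twice the dependence range,
and so is $O(1/\zeta)$. The law of the sites outside $B$ is unaffected by
the conditioning at $x$. Let $H(x,E)$ be the mean increase due to $(x,E)$
when all other sites in $B$ are removed. It does not depend on $i$. Given
the sites outside $B$, the number $k$ of other retained sites in $B$ has
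mean $O(\zeta^{-3})$. Indeed, in C the ball holds a bounded number of
grains, each with a probability $O(\zeta^{-3})$ of having $|E|\le4$.

Put all $k+1$ sites of $B$ at the same potential. Since $E_{xy}\ge|E_y|$,
their conductances to the outside are then at most $C(k+1)$ times those of
a single site $(x,0)$. As $\mathcal G$ is concave in the conductances,
these sites together increase $\mathcal G$ by at most $C(k+1)$ times the
increase due to $(x,0)$. The quantities averaged in $F_i$ and $H$ coincide
if $k=0$, and otherwise both obey this bound. Therefore
\begin{equation}
\label{palm}
|F_i(x,E)-H(x,E)|\le C\zeta^{-3}H(x,0)\le 2C\zeta^{-3}\bar F(x,0),
\end{equation}
where the second inequality follows from the first at $E=0$.

Finally, $|\partial\ln c_{xy}/\partial E_x|\le\zeta$. Hence
$|\partial\bar F/\partial E|$ is at most $\zeta$ times the mean heat in the
bonds of a site at $(x,E)$. The sum of this heat over all sites is at most
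$2\mathcal G$, and so
\begin{equation}
\label{ward}
\lambda_0\int_\Lambda\bar F(x,0)\,dx\le
\lambda_0\int_\Lambda\bar F(x,s)\,dx+2\zeta\,\E\mathcal G .
\end{equation}
We insert Eqs.~(\ref{palm}) and (\ref{ward}) in Eq.~(\ref{russo}). The
terms containing $\bar F(x,\pm s)$ have positive coefficients for large
$\zeta$, which leaves $d\,\E\mathcal G/d\tau\ge-C\zeta^{-2}\,\E\mathcal G$.
Thus $\Sigma_2(X_0)\le e^{C\zeta^{-2}}\Sigma_4(X_1)$. By Eq.~(\ref{weak}),
$\Sigma_2$ and $\Sigma_4$ differ from the full conductivities by
exponentially small relative amounts. Exchanging $X_0$ and $X_1$ gives
Eq.~(\ref{comp}).

\begin{thebibliography}{99}
\bibitem{se} B. I. Shklovskii and A. L. Efros, \emph{Electronic Properties
of Doped Semiconductors} (Springer, Berlin, 1984).
\bibitem{grs} C. Grimaldi, P. Ryser, and S. Str\"assler,
arXiv:cond-mat/0004075.
\bibitem{hetero} C. Grimaldi, P. Ryser, and S. Str\"assler,
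arXiv:cond-mat/0010181.
\bibitem{aniso} C. Grimaldi \emph{et al.}, arXiv:cond-mat/0103035;
Phys. Rev. B \textbf{67}, 014205 (2003).
\bibitem{vionnet} S. Vionnet-Menot \emph{et al.}, arXiv:cond-mat/0503647.
\bibitem{ma} A. Miller and E. Abrahams, Phys. Rev. \textbf{120}, 745 (1960).
\bibitem{ahl} V. Ambegaokar, B. I. Halperin, and J. S. Langer,
Phys. Rev. B \textbf{4}, 2612 (1971).
\bibitem{mottlaw} A. Faggionato, arXiv:2301.06318.
\bibitem{fh} A. Faggionato and I. Hartarsky, arXiv:2507.03965.
\bibitem{homog} A. Faggionato, arXiv:2108.11258.
\bibitem{zab} A. G. Zabrodskii and K. N. Zinov'eva, Sov. Phys. JETP
\textbf{59}, 425 (1984).
\bibitem{cohn} R. M. Cohn, Proc. Amer. Math. Soc. \textbf{1}, 316 (1950).
\bibitem{fm} A. Faggionato and H. A. Mimun, ALEA Lat. Am. J. Probab. Math.
Stat. \textbf{16}, 463 (2019).
\bibitem{bt} I. Benjamini and V. Tassion, arXiv:1505.06069.
\bibitem{bb} A. D. Barbour and T. C. Brown, Stochastic Process. Appl.
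\textbf{43}, 9 (1992).
\bibitem{grimmett} G. Grimmett, \emph{Percolation}, 2nd ed. (Springer,
Berlin, 1999), Chap. 7.
\bibitem{widman} K.-O. Widman, Manuscripta Math. \textbf{5}, 299 (1971).
\bibitem{go} A. Gloria and F. Otto, Ann. Probab. \textbf{39}, 779 (2011).
\end{thebibliography}

\end{document}
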